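# Localization–delocalization transition in ladders with coupled channels: critical points, indices and Lyapunov spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ladders with any number $M$ of legs and block-correlated on-site disorder are studied analytically, without assuming that the channels decouple or that the transfer matrices commute. Near any energy at which the transfer matrices stay bounded, we calculate the sum of the Lyapunov exponents and prove that its critical index is even. Every even index occurs, together with every compact group of critical transfer matrices. Under an irreducibility condition we obtain all Lyapunov exponents and the Landauer exponent, and derive the DMPK equation for the open system. For the staggered two-leg dimer model we find all critical energies and the exact asymptotics of the localization length. Its transitions fill open regions of parameters and need no fine tuning.

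## I. Introduction

Independent random site energies localize an electron in a chain or a wire [1]. Short-range correlations can prevent this at isolated energies, as in the random dimer model [2]. For one chain the mechanism is well understood. The transfer matrices of the building blocks commute at the critical energy, the Lyapunov exponent generically vanishes quadratically, and transport is superdiffusive [3]. The level statistics have also been studied [4].

Sedrakyan and Ossipov [5] considered two legs with rung hopping $t$ and a potential $\pm m$ that is constant on each plaquette. On the line $m=t$ they found a critical point at $E=0$, with index $\nu=2$ for $m<1$ and $\nu=1/2$ for $m=1$. They also asked for a classification of systems with correlated disorder. Their ladder splits into two dimer chains, and the tuning $m=t$ aligns the two resonances.

Sedrakyan, Kestner and Das Sarma [6] solved this separable model for any number of legs. They also introduced a *staggered* ladder, which does not split. They studied it numerically and, for two-leg dimers, saw a delocalization point near $E=0$. Other constructions make extended states coexist with localized ones [7].

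For coupled channels the standard description is the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [8,9], which predicts equally spaced Lyapunov exponents. Such spectra follow from a random phase hypothesis [10]. They have been proved for suitable perturbations of one fixed rotation [11] and of random rotations of a sphere [12]. Microscopic origins of the DMPK theory at weak disorder are studied in [13]. Our averaging argument adapts the corrector method of [11], and our conjugation step is in the spirit of [12]. Here the disorder is not weak, and the unperturbed matrices are random and need not commute.

We consider the Schrödinger equation
$$
\psi_{n+1}+\psi_{n-1}+h_n\psi_n=E\psi_n,\qquad (h_n)_{ij}=\epsilon_{n,i}\delta_{ij}+t\,\delta_{|i-j|,1},\tag{1}
$$
where $i,j=1,\dots,M$ and $t\ne0$. The potential consists of blocks $\alpha$ drawn independently from a finite list. Each block has at least two rungs, and the mean length is $\bar n$. We assume that the potential is nondeterministic, that is, one half of the ladder does not determine the other.

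Let $g_\alpha(E)\in Sp(2M,\mathbb R)$ be the transfer matrix of a block and $G_L$ that of $L$ blocks. The Lyapunov exponents per rung are $\gamma_1\ge\dots\ge\gamma_M\ge0$. The Landauer exponent is
$$
\gamma_{\rm La}=\lim_{L\to\infty}\frac{\ln\langle\|G_L\|^2\rangle}{2L\bar n}.
$$
Brackets denote the disorder average, and $\|b\|^2={\rm tr}\,bb^\dagger$.

We call $E_c$ *critical* if all products of the $g_\alpha(E_c)$ are uniformly bounded, so that all channels are delocalized. These products generate a compact group $K$, conjugate to a subgroup of $U(M)$. We call $E_c$ *isotropic* if $K$ acts irreducibly on complex symmetric matrices by $b\mapsto b^U=U^\dagger b\bar U$. With $\eta=E-E_c$, our results are as follows.

**(A) Exponents.** At every critical energy there is an analytic function $1/l(E)$, constructed in Section II, which vanishes to a finite even order $\nu$ and satisfies
$$
\gamma_1+\dots+\gamma_M=\frac{M}{2l}\,[1+O(\eta)].\tag{2}
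$$
At an isotropic point,
$$
\gamma_j=\frac{M+1-j}{(M+1)\,l}\,[1+O(\eta)],\qquad \gamma_{\rm La}=\frac1l\,[1+O(\eta)].\tag{3}
$$

**(B) The staggered ladder.** Let $M=2$, and let each block be two equal rungs with $(\epsilon_{n,1},\epsilon_{n,2})=\pm(m,-m)$. The signs are equally likely and $m\neq0$. Put $r=\sqrt{m^2+t^2}$. The complete list of critical energies is
$$
E_c=\pm r\quad\text{if } r<1,\qquad \frac1l=\frac{r^4\,\eta^2}{2m^2(1-r^2)}+O(\eta^3),\tag{4}
$$
$$
E_c=0\quad\text{if } r^2<2|t|,\qquad \frac1l=\frac{2m^2r^4\,\eta^2}{(4t^2-r^4)^2}+O(\eta^3).\tag{5}
$$
Except for $E_c=0$ at $r=\sqrt2$, these points are isotropic, so $\gamma_{\rm La}:\gamma_1:\gamma_2\to3:2:1$. On the boundary $r=1$, both Lyapunov exponents have index $1$ as $|E|\uparrow1$, and the Landauer exponent has index $1/2$ as $|E|\downarrow1$.

**(C) Classification.** For any $M$, $t\ne0$ and $E_c$, the pairs $(K,\nu)$ realized by ladders (1) are exactly those in which $K$ is a closed subgroup of $U(M)$, up to conjugacy, and $\nu\in\{2,4,6,\dots\}$.

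**(D) Transport.** Near an isotropic point, the transmission eigenvalues between matched leads converge in law to the DMPK distribution of the orthogonal class, with mean free path $l$. Every critical point forces the averaged mean square displacement to grow at least as $T^{2-1/\nu}$.

Sections II–V prove these statements in turn.

## II. Lyapunov spectrum, Landauer resistance and critical indices

The transfer matrices act on $x=(\psi_1,\psi_0)\in\mathbb R^{2M}$ and preserve $\omega(x,x')=\psi_1\cdot\psi_0'-\psi_0\cdot\psi_1'$. Put $U_\alpha=g_\alpha(E_c)$ and $A_\alpha=U_\alpha^{-1}g_\alpha'(E_c)$. Differentiating one rung at a time gives
$$
q_\alpha(x):=\omega(A_\alpha x,x)=\sum_{n\in\alpha}|\psi_n|^2,\tag{6}
$$
where $\psi$ solves (1) on the rungs $n=1,2,\dots$ of the block. This form is positive definite because the block has at least two rungs.

Let $\bar A$ be the Haar average of $U^{-1}\langle A\rangle U$ over $U\in K$. The form $\omega(\bar Ax,x)$ is also positive definite. By Williamson's theorem there are coordinates $z\in\mathbb C^M$ with $\omega={\rm Im}\,z^\dagger z'$ and
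$$
\bar A=-iD,\qquad D=D^\dagger>0 .
$$
The group $K$ commutes with $\bar A(-\bar A^2)^{-1/2}=-i$, so $K\subset U(M)$. We call coordinates with these properties *adapted*.

Every symplectic matrix has a polar form $Ue^P$, where $U\in U(M)$ and $Pz=b\bar z$ with $b$ complex symmetric. Denote the space of these $P$ by $\mathfrak p$. The element $U^{-1}PU$ corresponds to $b^U$. Split $\mathfrak p$ into its $K$-invariant elements $\mathfrak p_0$ and their orthogonal complement $\mathfrak p_1$.

**Removing the mean of $P$.** For $Q_0\in\mathfrak p_0$ and $Q_1\in\mathfrak p_1$, write
$$
e^{-\eta Q_1}e^{-Q_0}g_\alpha(E)\,e^{Q_0}e^{\eta Q_1}=U_\alpha(\eta)\,e^{P_\alpha}.\tag{7}
$$
At $\eta=0$ this equals $U_\alpha$. Hence $F(Q_0,Q_1,\eta)=\langle P\rangle/\eta$ is analytic, and
$$
F(Q_0,Q_1,0)=\big(e^{-Q_0}\langle A\rangle e^{Q_0}\big)_{\mathfrak p}+Q_1-\langle U^{-1}Q_1U\rangle .
$$

The $\mathfrak p_0$ component is $(e^{-Q_0}\bar Ae^{Q_0})_{\mathfrak p}$. It vanishes at $Q_0=0$, where its derivative is $b\mapsto-i(Db+b\bar D)$. This map is invertible since $D>0$.

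The $\mathfrak p_1$ component is affine in $Q_1$. Its linear part is invertible, because an average of unitary operators fixes a vector only if each of them does.

The implicit function theorem therefore gives analytic $Q_0(\eta),Q_1(\eta)$ with $Q_0(0)=0$ and
$$
\langle P\rangle=0\quad\text{for all small }\eta .
$$
From now on $g_\alpha$ means the conjugated matrix (7), which has the same exponents. Define
$$
\delta^2=\langle\|b\|^2\rangle,\qquad \frac1l=\frac{\delta^2}{M\bar n}.\tag{8}
$$

If $\delta\equiv0$, then $\gamma_1=0$ on an interval. This is excluded by the theorem of Kotani and Simon [14]: a strip potential is deterministic if $\gamma_1$ vanishes on a set of positive measure. Thus the nonnegative analytic function $\delta^2$ vanishes to a finite even order $\nu$.

To compute its $\eta^2$ coefficient, write $q_\alpha=z^\dagger a_\alpha z+{\rm Re}\,z^\dagger\beta_\alpha\bar z$, with $a_\alpha$ Hermitian and $\beta_\alpha$ symmetric. Then $A_\alpha z=-i(a_\alpha z+\beta_\alpha\bar z)$, and (7) gives
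$$
b_\alpha=-i\eta B_\alpha+O(\eta^2),\qquad B_\alpha=\beta_\alpha+y-y^{U_\alpha},\qquad\langle B\rangle=0 .\tag{9}
$$
The last condition is a linear equation for the symmetric matrix $y$. It determines the $B_\alpha$ uniquely.

**Averaging.** For functions on a space where $Sp(2M,\mathbb R)$ acts, set $\mathcal Lf(x)=\langle f(gx)\rangle-f(x)$. Let $\Phi$ be a vector function with $\Phi(Ux)=\rho(U)\Phi(x)$, where $\rho$ is a finite-dimensional unitary representation of $U(M)$. Suppose that $\Phi$ and its first two derivatives along $\mathfrak p$ are bounded. We claim that every linear combination $f$ of its components, with bounded coefficients, satisfies
$$
f=\hat f+\mathcal L\chi+O(\eta),\qquad \chi=O(1/\eta),\tag{10}
$$
uniformly in $x$. Here $\hat f$ is the average of $f$ over $K$ and over the flow $e^{s\bar A}$, which commutes with $K$.

Call a function *negligible* if it equals $\mathcal L\chi+O(\eta)$ with $\chi=O(1/\eta)$. Let $\Pi$ project onto the $K$-invariant vectors, and let $X_\alpha=U_\alpha^{-1}U_\alpha'(0)$, which is the $\mathfrak u(M)$ part of $A_\alpha$. Taylor expansion and $\langle P\rangle=0$ give
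$$
\mathcal L\Phi=(\langle\rho(U)\rangle-1)\Phi+O(\eta),\qquad \Pi\mathcal L\Phi=\eta\,\Pi\,d\rho(\langle X\rangle)\Phi+O(\eta^2).
$$

The operator $\langle\rho(U)\rangle-1$ is invertible on the kernel of $\Pi$, so the first relation makes $(1-\Pi)\Phi$ negligible. The second, divided by $\eta$, then makes
$$
\Pi\,d\rho(\langle X\rangle)\Pi\Phi=d\rho(\bar A)\Pi\Phi
$$
negligible. Since $d\rho(\bar A)$ is anti-Hermitian, $\Phi$ differs by a negligible function from its projection onto the vectors fixed by both $K$ and the flow. This proves (10).

**Lyapunov exponents.** Let $W$ be a real $p$-plane on which $\omega$ vanishes. An orthonormal basis of $W$ forms a complex $M\times p$ matrix $Z$ with $Z^\dagger Z=1$.

If $W$ is uniformly distributed, the mean logarithm of its volume expansion under $G_L$ differs by a bounded amount from $\ln(s_1\cdots s_p)$, where $s_j$ are the singular values. Indeed, the expansion is at most $s_1\cdots s_p$. After a unitary rotation of $Z$, it is at least this product times the modulus of the top minor of ${\rm Re}\,Z$. The logarithm of that modulus is integrable. The mean growth rate per block is therefore $\bar n(\gamma_1+\dots+\gamma_p)$.

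One block contributes
$$
\tfrac12\ln\det(e^{2P})_W={\rm tr}P_W+{\rm tr}(P^2)_W-{\rm tr}(P_W)^2+O(\delta^3),
$$
where the subscript means compression to $W$. We have $P_W={\rm Re}\,Y$ with $Y=Z^\dagger b\bar Z$. The mean contribution is thus $\delta^2f_p(W)+O(\delta^3)$, with
$$
\delta^2f_p=\big\langle\|Z^\dagger b\|^2-\tfrac12\|Y\|^2-\tfrac12{\rm Re\,tr}\,Y^2\big\rangle.\tag{11}
$$

This is a quadratic polynomial in the real orthogonal projector onto $W$, so (10) applies. The term $\mathcal L\chi$ telescopes in the mean along the ladder. We may therefore replace $f_p$ by $\hat f_p+O(\eta)$.

Along the flow $e^{-isD}$, every frequency of ${\rm tr}\,Y^2$ is a sum of four eigenvalues of $D$. These are positive, so the last term of (11) averages to zero. For $p=M$ the matrix $Z$ is unitary and $\hat f_M=1/2$. This proves (2).

At an isotropic point, Schur's lemma shows that the $K$-average of a Hermitian form in $b$ equals $\|b\|^2$ times its trace, divided by the dimension $M(M+1)/2$. The forms $\|Z^\dagger b\|^2$ and $\|Y\|^2$ have traces $p(M+1)/2$ and $p(p+1)/2$. Hence
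$$
\hat f_p=\frac pM-\frac{p(p+1)}{2M(M+1)} .
$$
Differences in $p$ give the first formula in (3).

**Landauer exponent.** The map $R\mapsto\langle gRg^T\rangle$ preserves the positive semidefinite matrices. Its spectral radius $\lambda=e^{2\bar n\gamma_{\rm La}}$ is therefore an eigenvalue, with an eigenvector $R\ge0$ of trace one. Taking the trace gives
$$
\lambda=1+2\,{\rm tr}\,R\langle P^2\rangle+O(\delta^3).
$$
The eigenvalue equation now yields $R-\langle URU^T\rangle=O(\eta)$, so $R$ is $K$-invariant up to $O(\eta)$. At an isotropic point, the $K$-average of $\langle P^2\rangle=\langle bb^\dagger\rangle$ is $\delta^2/M$, by the calculation above with $p=1$. Thus $\lambda=1+(2\delta^2/M)[1+O(\eta)]$, which completes (A).

The ratio $\gamma_{\rm La}/\gamma_1$ tends to $(M+1)/M$. The factor $2$ found in [5] is its one-channel value.

## III. Critical points of the staggered ladder

In the basis of symmetric and antisymmetric rung states,
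$$
h_\pm=t\sigma_z\pm m\sigma_x,\qquad g_\pm=\begin{pmatrix}C_\pm^2-1&-C_\pm\\ C_\pm&-1\end{pmatrix},\qquad C_\pm=E-h_\pm .
$$
Exchange of the legs acts as $\sigma_z$ and interchanges the two blocks. The lower right entry of $g_+g_-$ is $1-C_+C_-$, so $g_+$ and $g_-$ never commute. The map $\psi_n\mapsto(-1)^ni\sigma_y\psi_n$ reverses the sign of $E$.

On an eigenvector of $C_\pm$ with eigenvalue $\kappa$, a block acts as a scalar dimer. Its powers are bounded exactly when $\kappa=2\cos\theta$ with $0<\theta<\pi$. It then multiplies
$$
z=\frac{\psi_1-e^{-i\theta}\psi_0}{\sqrt{\sin\theta}}\tag{12}
$$
by $e^{2i\theta}$. For $\kappa=0$ the dimer equals $-1$. Otherwise its only invariant quadratic forms are the multiples of $\psi_1^2-\kappa\psi_1\psi_0+\psi_0^2$.

An energy is critical exactly when $g_\pm$ preserve a common positive definite form $Q$. In particular, we must have $E\mp r=2\cos\theta_{1,2}$ with $0<\theta_2<\theta_1<\pi$.

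**Nonzero energies.** A term of $Q$ coupling the two eigenchannels of $h_+$ can be invariant only if $e^{2i(\theta_1\pm\theta_2)}=1$, which means $E=0$. For $E\ne0$, the $2\times2$ entries of $Q$ therefore commute with $h_+$, and likewise with $h_-$. They are thus scalars.

The two scalar dimers with $\kappa=E\mp r$ must then preserve the same form. This forces $E=\pm r$ and $r<1$.

Conversely, let $E=r=\cos\theta<1$. In the coordinates (12), applied to both components, $g_\pm$ is unitary. It equals $-1$ on one eigenvector of $h_\pm$ and $e^{2i\theta}$ on the other.

**Zero energy.** Both blocks now commute with $(\psi_1,\psi_0)\mapsto(O\psi_1,O^{-1}\psi_0)$ for $O\in SO(2)$. Averaging $Q$ over these maps and the exchange of legs brings it to the form
$$
a|\psi_1|^2+a'|\psi_0|^2+a''\psi_1\cdot\sigma_z\psi_0 .
$$
Testing invariance on $g_+(0,\psi)$ and $g_+^{-1}(\psi,0)$ gives $ar^2=a'r^2=a''t$. Positivity then requires $r^2<2|t|$.

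For the converse, put $Q_S=|\psi_1|^2+|\psi_0|^2+\psi_1\cdot S\psi_0$, with $S$ real symmetric. If $hS+Sh=2r^2$, substitution of $\psi_2=-h\psi_1-\psi_0$ gives
$$
Q_{2h-S}(\psi_2,\psi_1)=Q_S(\psi_1,\psi_0).\tag{13}
$$
Two equal rungs therefore preserve $Q_S$. The choice $S=(r^2/t)\sigma_z$ works for both blocks, and is positive definite when $r^2<2|t|$. This completes the list of critical energies and accounts for the point seen numerically in [6].

**Isotropy.** Unitary matrices conjugate in the symplectic group are conjugate in $U(2)$, by uniqueness of the polar form. So $U_\pm$ has eigenvalues $e^{2i\theta_1}$ and $e^{2i\theta_2}$. On symmetric matrices it acts as a phase times a three-dimensional rotation through $2(\theta_1-\theta_2)$. The two axes differ, since $U_\pm$ do not commute.

Unless the angle is $\pi$, each complex eigenvector of such a rotation determines its axis. There is then no common eigenvector, and the representation is irreducible. The angle is $\pi$ only for $E_c=0$, $r=\sqrt2$. In that case the phase is $1$, so there is still no invariant vector.

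Hence $\mathfrak p_0=0$ at every critical point. Any symplectic coordinates with $K\subset U(2)$ are consequently adapted.

**The length $l$.** Exchange of the legs gives $B_-=\sigma_zB_+\sigma_z$ in (9). Together with $B_++B_-=0$, this forces $B_\pm=\pm\mu\sigma_x$. If $N^{U_+}=N$, then $N$ is orthogonal to $y-y^{U_+}$. Therefore
$$
\mu=\frac{{\rm tr}\,N^\dagger\beta_+}{{\rm tr}\,N^\dagger\sigma_x},\qquad\frac1l=\frac{|\mu|^2\eta^2}{2}+O(\eta^3).\tag{14}
$$

At $E_c=r$, take $N=uu^T$, where $u$ is a real unit vector with $h_+u=ru$. The denominator is $m/r$. In this channel $q_+=\psi_1^2+\psi_0^2$, and (12) gives
$$
u^T\beta_+u=-\frac{1+e^{-2i\theta}}{2\sin\theta}.
$$
Its modulus is $r/\sqrt{1-r^2}$, which proves (4). As a check, $t\to0$ and $m=1/2$ give $1/l=\eta^2/6$. This is twice the Lyapunov exponent of one dimer chain, in agreement with [5].

At $E_c=0$, set $c=r^2/(2t)$ and $s=\sqrt{1-c^2}$. Take $z=(\psi_1+c\sigma_z\psi_0+is\psi_0)/\sqrt s$, so that $s|z|^2=Q_{2c\sigma_z}$. With $\Lambda=s-ic\sigma_z$, we have $\sqrt s\,\psi_1={\rm Re}(\Lambda\bar z)$ and $\sqrt s\,\psi_0={\rm Re}(i\bar z)$. Equation (6) becomes
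$$
2s\beta_+=\Lambda^2+(\Lambda h_++i)(h_+\Lambda+i)=(1+r^2)\Lambda^2+r^2-1+2is\,h_+ .
$$

The matrix $h^\perp=m\sigma_z-t\sigma_x$ anticommutes with $h_+$. By (13), $g_+$ conserves $\psi_1\cdot h^\perp\psi_0$. The $\bar z\bar z$ part of this form gives $N=sh^\perp-icm$. Then
$$
{\rm tr}\,N^\dagger\beta_+=-2icm/s,\qquad {\rm tr}\,N^\dagger\sigma_x=-2st,
$$
and (14) proves (5).

**The boundary $r=1$.** Write $E=1\pm k^2$, $x=\psi_1$ and $v=(\psi_1-\psi_0)/k$. In these variables the blocks are polynomials in $k$:
$$
g_\alpha=-h_\alpha\,[1+kA_\alpha+O(k^2)],\qquad A_\alpha(x,v)=\big((1-h_\alpha)v,\ \pm2x\big).
$$
The reflections $-h_\pm$ generate a compact group $K$ that is irreducible on $\mathbb R^2$. Hence $\bar A(x,v)=(v,\pm2x)$.

For $E>1$, apply first-order perturbation theory to the semisimple eigenvalue $1$ of $R\mapsto\langle gRg^T\rangle$. On $K$-invariant matrices the perturbation is $R\mapsto\bar AR+R\bar A^T$, with eigenvalues $0,\pm2\sqrt2$. The spectral radius is an eigenvalue tending to $1$, so it equals $1+2\sqrt2k+o(k)$. Thus
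$$
\gamma_{\rm La}=\sqrt{(E-1)/2}\,[1+o(1)].
$$

For $E<1$, the coordinate $z=2^{1/4}x+i2^{-1/4}v$ gives $\bar A=-i\sqrt2$ and $\beta_\pm=h_\pm/\sqrt2$. The derivation of (9)–(11) used only analyticity, compactness of $K$ and $D>0$, so it applies with parameter $k$. The first formula in (14), with $N=h_+$, gives $\mu=1/(\sqrt2m)$. Hence $\delta^2=k^2/m^2+O(k^3)$.

To bound $\gamma_2$, note from (11) that $\hat f_2-\hat f_1$ is the average of $|w^\dagger b\bar w|^2/(2\delta^2)$, where $w$ is a unit vector orthogonal to $Z$. Two reflections generate the action of $K$ on the plane spanned by $\sigma_x,\sigma_z$. The orbit of $\sigma_x$ has rotation-invariant second moments. This follows from irreducibility if $|m|\ne|t|$, and otherwise the orbit is $\{\pm\sigma_x,\pm\sigma_z\}$. Since
$$
|w^T\sigma_xw|^2+|w^T\sigma_zw|^2=2-|w^Tw|^2\ge1,
$$
we get $\hat f_2-\hat f_1\ge1/8+O(k)$. Up to factors $1+O(k)$,
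$$
\gamma_1+\gamma_2=\frac{1-E}{4m^2},\qquad \gamma_2\ge\frac{1-E}{16m^2}.
$$
This completes (B).

## IV. Realization of all critical groups and indices

Section II shows that the conditions in (C) are necessary. To construct the models, we first prove that *every symplectic matrix is the transfer matrix of some block at $E_c$*.

Start from a nonzero vector and regard the potentials as indeterminates. If $\psi_{n,j}$ is a nonzero polynomial with $n\ge1$, then $\psi_{n+1,j}$ and $\psi_{n+2,j\pm1}$ depend on $\epsilon_{n,j}$. A generic potential therefore leads to a rung on which no component vanishes. The same holds backwards from any nonzero target vector.

Place the two resulting rungs next to each other. Equation (1) on each can be solved for its potential. So some block carries any given nonzero vector to any other.

Let $\tau_v(s)x=x+s\,\omega(v,x)v$, and let $e=(e_1,0)$. Changing the potential on the first leg of a rung multiplies its transfer matrix on the left by $\tau_e(s)$. Given nonzero $v_1,\dots,v_J$, build a block whose successive initial segments have matrices $H_j$ with $H_jv_j=e$. Changing the potential at the end of each segment produces
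$$
H_J\,\tau_{v_J}(s_J)\cdots\tau_{v_1}(s_1),\qquad s_j\in\mathbb R .\tag{15}
$$

Every symplectic matrix is a product of at most nine unit block-triangular symplectic matrices [15]. Each of these is a product of factors $\tau_v$ with $v=(u,0)$ or $(0,u)$, where $u$ runs over $e_i$ and $e_i+e_j$. One fixed sequence $v_j$ therefore makes (15) cover the whole group, as claimed.

Now choose a block with matrix $1$ at $E_c$. Fix symplectic complex coordinates in which its form (6) is not Hermitian. If necessary, stretching ${\rm Re}\,z_1$ and shrinking ${\rm Im}\,z_1$ achieves this.

Consider blocks whose polar form $U(\eta)e^{P(\eta)}$ in these fixed coordinates has $b(\eta)=\eta^kb+O(\eta^{k+1})$. Let $I_k$ be the set of their data $(U(0),b)$. Concatenation obeys
$$
b_{g_2g_1}(\eta)=b_{g_2}(\eta)^{U_1(\eta)}+b_{g_1}(\eta)+O(\eta^{3k}),\tag{16}
$$
since $\ln(e^{P}e^{2P'}e^{P})$ has no quadratic term. Thus $I_k$ is a subsemigroup of $U(M)\ltimes\mathfrak p$.

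*If $I_k$ projects onto $U(M)$ and contains a translation $(1,b)$ with $b\ne0$, it is the whole group.* Indeed, any element over $U=i$ has order four, and conjugation by it reverses translations. So the translations in $I_k$ form a group. Every element can be multiplied by another to give a translation, so $I_k$ is a group too. Its translations are then $U(M)$-invariant. Being closed under phases and sums, they form a complex subspace, which is all of $\mathfrak p$ by irreducibility.

The hypothesis holds for $k=1$ by our choice of coordinates. Suppose $I_k$ is the whole group. Then $I_{k+1}$ projects onto $U(M)$. Take blocks $a,a',c$ with data $(1,b)$, $(1,-b)$ and $(1,0)$ in $I_k$, where $b\ne0$. By (6), $g_c=1-i\eta D_c+O(\eta^2)$ with $D_c>0$.

The three blocks $aca'$, $aa'$ and $c$ give translations in $I_{k+1}$. Since $3k\ge k+2$, equation (16) yields
$$
b_{aca'}(\eta)-b_{aa'}(\eta)-b_c(\eta)=i\eta^{k+1}(D_cb+b\bar D_c)+O(\eta^{k+2}).
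$$
The leading coefficient is nonzero, so one of the three translations is nonzero. By induction, every $I_k$ is the whole group.

Finally, a closed subgroup $K\subset U(M)$ has finitely many topological generators $U_\alpha$. Choose blocks with data $(U_\alpha,0)$ and $(1,\pm b)$ in $I_k$, with $b\neq0$ and equal probabilities. Their critical group is $K$, and $\langle P\rangle=O(\eta^{k+1})$, so the coordinates are adapted.

In Section II we then have $F(0,0,\eta)=O(\eta^k)$, and hence $Q_0,Q_1=O(\eta^k)$. As $Q_0$ commutes with $K$, the conjugation (7) changes each block only by $O(\eta^{k+1})$. Therefore $\nu=2k$ exactly, which proves (C).

## V. Transmission eigenvalues and wave packet spreading

Let $e^{\pm x_j}$ be the singular values of $G_L$ in adapted coordinates. We call the leads *matched* if their flux-normalized wave amplitudes at $E_c$ are these coordinates. The transmission eigenvalues are then $1/\cosh^2x_j$ [9], up to a change of frame $1+O(\eta)$ that does not affect the limit below.

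For the staggered ladder at $E_c=r$, two uncoupled chains with site energy $-r$ are matched. At $E_c=0$, a clean ladder with rung hopping $r^2/t$ is matched. At these energies both channels are perfectly transmitted, for every length and every realization.

Near an isotropic point, let $\eta\to0$ and $L\bar n/l\to s$. Take a smooth compactly supported function $\varphi$ on the symmetric space $U(M)\backslash Sp(2M,\mathbb R)$, and lift it to the group. Since $\langle P\rangle=0$,
$$
\mathcal L\varphi=\tfrac12\delta^2f+O(\delta^3),\qquad f(G)=\delta^{-2}\Big\langle\frac{d^2}{du^2}\varphi(e^{uP}G)\Big|_{u=0}\Big\rangle .
$$

The Hessian of $P\mapsto\varphi(e^PG)$ satisfies the hypotheses of (10). The flow removes the $b\otimes b$ part of the covariance of $P$, and Schur's lemma makes the $b\otimes\bar b$ part scalar. The real dimension of $\mathfrak p$ is $M(M+1)$, so $\hat f=\Delta\varphi/[M(M+1)]$. Here $\Delta$ is the Laplace–Beltrami operator for the metric $\|b\|^2$.

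Put $\varphi_\eta=\varphi-\delta^2\chi/2$, with $\chi$ from (10). Then, uniformly,
$$
\varphi_\eta\to\varphi,\qquad \frac l{\bar n}\,\mathcal L\varphi_\eta\to\frac{\Delta\varphi}{2(M+1)} .
$$
The functions $\varphi$ form a core for $\Delta$. Convergence of generators in this sense on a core implies convergence of the semigroups ([16], Theorem 1.6.5). The law of the coset of $G_L$ therefore tends to the heat kernel.

Its radial part [9] is the solution, started at $x=0$, of
$$
\frac{\partial\mathcal P}{\partial s}=\frac1{2(M+1)}\sum_j\frac{\partial}{\partial x_j}\Big(\mathcal J\frac{\partial}{\partial x_j}\frac{\mathcal P}{\mathcal J}\Big),\qquad \mathcal J=\prod_{i<j}|\sinh^2x_i-\sinh^2x_j|\prod_j\sinh2x_j .
$$
This is the DMPK equation of the orthogonal class.

For the spreading of a wave packet we follow the strategy of [3]. Let $\psi(0)$ be a unit vector supported on rung $0$, the last rung of a block. Let $H$ be the Hamiltonian of (1), and put $\phi=(H-E-i/T)^{-1}\psi(0)$. Parseval's identity gives
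$$
X^2(T):=\frac2T\int_0^\infty e^{-2\tau/T}\sum_nn^2|\psi_n(\tau)|^2\,d\tau=\frac1{\pi T}\int\sum_nn^2|\phi_n|^2\,dE .
$$

At any critical point, $1\le\langle e^{2P}\rangle\le1+C\delta^2$. Thus $\|G_L\|^2$ is a submartingale with mean at most $2M(1+C\delta^2)^L$.

Fix $|\eta|\le T^{-1/\nu}$ and apply Doob's inequality to the $2\lceil T\rceil$ blocks centered at the origin. A symplectic matrix and its inverse have equal norms. So, with probability at least $1/2$, all transfer matrices within $|n|\le T$ are bounded independently of $T$ and $\eta$. By the discrete Gronwall inequality they remain bounded at $E+i/T$.

The equation for $\phi$ on rung $0$ bounds one of the pairs $(\phi_1,\phi_0)$ and $(\phi_0,\phi_{-1})$ from below by a constant. Propagating this pair outwards gives $\sum_n n^2|\phi_n|^2\ge cT^3$ on the event above. Integration over the energy window yields, for large $T$,
$$
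\langle X^2(T)\rangle\ge c'\,T^{2-1/\nu}.
$$
This completes (D). For the staggered ladder the bound is $T^{3/2}$ throughout the regions (4) and (5).

## VI. Conclusion

All channels of a disordered ladder can delocalize without decoupling and without fine tuning. The transition is governed by the compact group generated by the critical transfer matrices. Its index is always even, and every combination of such a group and an even index is realized by on-site disorder.

At isotropic points a single length fixes the Lyapunov spectrum, the Landauer exponent and the transmission statistics. The correlated ladder then falls into the orthogonal class of the symmetric-space classification. The staggered dimer ladder is an explicit example, with localization length $1/\gamma_2\simeq3l$ given by (4) and (5).

Two questions remain. At non-isotropic points we have determined only the sum of the exponents. Energies where the products are unbounded but grow subexponentially lie outside our classification. Of these we treated the boundary $r=1$, but not the boundary $r^2=2|t|$.
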